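\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BW}{\mathbb W}
\newcommand{\BI}{\mathbb I}
\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}
\newcommand{\CR}{\mathcal R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CP}{\mathcal P}
\newcommand{\CX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RO}{\mathrm O}
\newcommand{\RU}{\mathrm U}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Cas}{\mathrm{Cas}}

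\newtheorem{thm}{Theorem}[section]
\newtheorem{cort}[thm]{Corollary}
\newtheorem{lemt}[thm]{Lemma}
\newtheorem{prpt}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exat}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The Adams Conjecture for Real Theta Lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Theta lifting; Adams conjecture; Arthur packets; doubling zeta integrals}
\subjclass[2020]{11F27, 22E46, 22E50}

\begin{abstract}
In this paper, we prove a sufficient condition for the Adams conjecture over $\BR$, for unitary and symplectic--even orthogonal dual pairs of arbitrary size. A member $\pi$ of an Arthur packet $\Pi_\psi$ lifts into the predicted packet whenever $L(s,\pi)/L(s,\psi)$ does not vanish at certain explicit points. For unitary groups a single point suffices. It follows that the conjecture holds for entire packets in an explicit range, and for the $L$-packet inside any Arthur packet in every rank. The proof rests on a difference equation for doubling zeta integrals and on a counterpart of Kudla's filtration for cohomological induction.
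\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $(G,H)=(G(W),H(V))$ be one of the real dual pairs
\[
(\RU(p,q),\RU(p',q')),\qquad (\Sp(2n,\BR),\RO(p,q)),\qquad (\RO(p,q),\Sp(2n,\BR)),
\]
where $p+q$ is even in the last two. We call the first pair unitary and the others orthosymplectic. Let $d$ be $\dim W$, $\dim W+1$ or $\dim W-1$ respectively, and put
\[
\alpha:=\dim V-d,\qquad s_\alpha:=\frac{\alpha+1}{2}.
\]
Thus $\alpha$ is the difference between the dimensions of the standard representations of the two dual groups. We assume that $\alpha\geq0$.

Let $\Omega$ be the smooth Weil representation of $G\times H$. For an irreducible representation $\pi$ of $G$, Geng and Xue \cite{GX} showed that $(\Omega\mathbin{\widehat\otimes}\pi^\vee)_G$ is a Casselman--Wallach representation of $H$. If it is non-zero, it has a unique irreducible quotient $\theta(\pi)$ by \cite{Ho}. Otherwise we put $\theta(\pi)=0$.

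A basic question is how $\theta$ is related to functoriality. Adams \cite{Ad} proposed in 1989 that it respects Arthur packets. Write $S_c$ for the irreducible $c$-dimensional representation of $\mathrm{SL}_2(\BC)$. With parameters normalized as in Subsection \ref{sub:par}, his conjecture reads
\begin{equation}\label{eq:adams}
\pi\in\Pi_\psi(G),\quad\theta(\pi)\neq0\quad\Longrightarrow\quad\theta(\pi)\in\Pi_{\psi\oplus S_\alpha}(H).
\end{equation}
This implication can fail, so the problem is to find the members $\pi$ for which it holds. Our main result compares the standard $L$-factor of $\pi$ with that of $\psi$.

\begin{thm}\label{ThmA}
Let $\psi$ be an Arthur parameter of $G$ and let $\pi\in\Pi_\psi(G)$. Assume that
\[
L(s,\pi)/L(s,\psi)
\]
does not vanish at $s=s_\alpha$. If the pair is orthosymplectic and $\psi$ contains $S_b$ or $\sgn\boxtimes S_b$ for some odd $b>\alpha$, assume also that neither this quotient nor its twist by $\sgn$ has a zero in $s_\alpha+\BZ_{\geq0}$. Then \eqref{eq:adams} holds for $\pi$.
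\end{thm}

The signature of $V$ is arbitrary, and no stable range or regularity condition is imposed. The hypothesis is automatic in two situations. Let $\delta_t$ be the character $(z/\bar z)^t$ of $\BC^\times$ in the unitary case, and its induction to the real Weil group otherwise.

\begin{cort}\label{CorB}
The Adams conjecture \eqref{eq:adams} holds
\begin{enumerate}
\item for every member of $\Pi_\psi(G)$, provided that the good parity summands $\delta_t\boxtimes S_c$ and $\eta\boxtimes S_b$ of $\psi$, with $\eta\in\{1,\sgn\}$, satisfy $c-2|t|\leq\alpha$ and $b\leq\alpha$;
\item for every member of the $L$-packet attached to $\psi$, for all $\psi$ and all $\alpha\geq0$.
\end{enumerate}
\end{cort}

For unitary groups the bound in (1) is optimal for every $t$ and $c$; see Example \ref{ex:sharp}. We do not prove that the hypothesis of Theorem \ref{ThmA} is necessary for each individual member. Nor do we treat odd orthogonal or quaternionic pairs.

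Over $p$-adic fields, M\oe glin \cite{M1} proved \eqref{eq:adams} for large $\alpha$ and found counterexamples. Baki\'c and Hanzer \cite{BH} then determined when it holds; see \cite{Ha,Ch} for later developments. Over $\BR$, earlier results concern special representations or very large $\alpha$. They cover discrete series \cite{Ad,Li}, characters and tempered representations of unitary groups \cite{PT,Ic}, and cohomological representations of unitary groups in the work of Cossutta. M\oe glin \cite{M2} used global methods for large $\alpha$, and treated unipotent parameters whose blocks have size at most $\alpha$. We use this last result as the start of our induction. The quotient in Theorem \ref{ThmA} is suggested by the global method, where it is a local factor of the $L$-value in the Rallis inner product formula. Our own arguments are local.

Let us outline the proof. For $\sigma=(x,\eta)$, write $o_\sigma(\pi,\psi)$ for the order of vanishing of $L(s,\pi\otimes\eta)/L(s,\psi\otimes\eta)$ at $s=x$. We omit the subscript when $\sigma=(s_\alpha,1)$. We say that $\pi\in\Pi_\psi(G)$ is \emph{saturated} if it satisfies the hypothesis of Theorem \ref{ThmA}, that is, if $o_\sigma(\pi,\psi)\leq0$ for all $\sigma$ occurring there. The corank-one filtration of \cite{GX} reduces Theorem \ref{ThmA} to the following statement.

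\begin{thm}\label{Thm:gp}
Let $\psi$ be of good parity and let $\pi\in\Pi_\psi(G)$ be saturated. Then $o(\pi,\psi)=0$, and $\theta(\pi)$ is zero or belongs to $\Pi_{\psi\oplus S_\alpha}(H)$.
\end{thm}

Unipotent parameters are treated in Section \ref{sec:unip}. Any other parameter has a summand $\delta_t\boxtimes S_c$, which we move to $t\gg0$ by translation functors, following M\oe glin and Renard \cite{MR2}. Theta lifting does not always commute with this translation. In Section \ref{sec:zeta}, we show that the doubling zeta integral divided by $L(s+\frac12,\psi)$ does, and that for a saturated $\pi$ this integral realizes $\theta(\pi)$. In Section \ref{sec:coh}, we compute the cohomology of the localized Fock model with respect to parabolic subalgebras stable under the Cartan involution. This removes the summand when $t\gg0$ and completes the induction.

\section{Preliminaries and Background}
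This section sets up our conventions and states the known results on which we rely. We identify Casselman--Wallach representations with their Harish-Chandra modules.

\subsection{Theta correspondence}
Let $D=\BC$ in the unitary case and $D=\BR$ otherwise. Put $\bW=W\otimes_D\BC$ and $\bV=V\otimes_D\BC$. The complexified symplectic space is
\[
\BW=\bW\otimes\bV\quad(D=\BR),\qquad \BW=(\bW\otimes\bV)\oplus(\bW^*\otimes\bV^*)\quad(D=\BC).
\]
It acts on the Fock module $\omega\subseteq\Omega$ by Heisenberg operators. Let $\vartheta$ be $1$ on the creation operators and $-1$ on the annihilation operators. On $\bW\otimes\bV$, it is the tensor product of involutions of $\bW$ and $\bV$ which induce the Cartan involutions. We denote all of these by $\vartheta$, and write $K\subseteq G$ for the maximal compact subgroup.

For $D=\BR$, we normalize $\omega$ so that the maximal compact subgroup of the orthogonal group fixes the vacuum. For $D=\BC$, we replace $G$ and $H$ by their $\det^{1/2}$-covers and restrict $\omega$ from the metaplectic group. Put $\Theta(\pi)=(\omega\otimes\pi^\vee)_{\g,K}$ and $\Theta^\infty(\pi)=(\Omega\mathbin{\widehat\otimes}\pi^\vee)_G$. For irreducible $\pi$ we use the following facts.
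\begin{itemize}
\item $\Theta(\pi)$ and $\Theta^\infty(\pi)$ are both zero, or have the same unique irreducible quotient $\theta(\pi)$. The map $\omega\to\pi\boxtimes\theta(\pi)$ is unique up to a scalar \cite{Ho,BS}.
\item $\theta(\pi)$ occurs exactly once in a composition series of $\Theta(\pi)$ \cite{GW}.
\item The lift of $\pi^\vee$ with respect to $\omega^\vee$ is $\theta(\pi)^\vee$, by the MVW involution \cite{LST}.
\item The infinitesimal character of $\Theta(\pi)$ is obtained from that of $\pi$ by adjoining that of $S_\alpha$ \cite{Pr}.
\end{itemize}

\subsection{Parameters}\label{sub:par}
We view Langlands parameters $\phi_\pi$ as representations of the Weil group $W_D$, and Arthur parameters as representations of $W_D\times\mathrm{SL}_2(\BC)$. For a symplectic group paired with $\RO(p,q)$, we twist the usual parameters by $\sgn^{(p-q)/2}$. For a unitary group, the parameters of $\pi\otimes\det^{k/2}$ are those of $\pi$ twisted by $\delta_{k/2}$. Normalized parabolic induction $\tau\rtimes\rho$ is twisted in the same way, so that $\tau$ contributes $\phi_\tau\oplus\phi_\tau^*$. Here $*$ denotes the conjugate dual.

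Let $\phi_\psi$ be the Langlands parameter attached to $\psi$. We put $L(s,\pi\otimes\eta)=L(s,\phi_\pi\otimes\eta)$ and $L(s,\psi\otimes\eta)=L(s,\phi_\psi\otimes\eta)$. In particular,
\begin{equation}\label{eq:Lblock}
L(s,\delta_t\boxtimes S_c)=\prod_{i=1}^c\Gamma_\BC\Bigl(s+|t|-\frac{c+1}2+i\Bigr).
\end{equation}

The irreducible summands of \emph{good parity} are the $\delta_t\boxtimes S_c$ with $t+\frac{c-1}2\in s_\alpha+\BZ$, where $t>0$ if $D=\BR$, together with the $\eta\boxtimes S_b$ with $b$ odd if $D=\BR$. The infinitesimal character of any other summand has no entry in $s_\alpha+\BZ$. For $D=\BR$, a sum of good parity summands $\eta\boxtimes S_b$ is called \emph{unipotent}.

\subsection{Cohomological induction}\label{sub:coh}
Let $P\subseteq\bW$ be a $\vartheta$-stable subspace of dimension $c$, isotropic if $D=\BR$. Its stabilizer is a $\vartheta$-stable parabolic subalgebra $\fq=\mathfrak l\oplus\fu$, with Levi subgroup $\RU(a,b)\times G_0$, where $G_0=G(W_0)$. We have $\bW=P\oplus\bW_0$ if $D=\BC$, and $\bW=P\oplus\bW_0\oplus\bar P$ if $D=\BR$. Write $\fu^\pm$ for the eigenspaces of $\vartheta$.

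Define a character $\nu_P$ of $G_0$ as follows. It is trivial for a symplectic group and equals $\det^{c/2}$ for a unitary group. For an orthogonal group, it is the quadratic character which agrees with $\det\fu^-$ on $K_0=K\cap G_0$. Let $\CR_\fq$ be the cohomological induction functor of \cite{KV} in degree $\dim\fu^+$, and put
\[
\CR_P(t,\pi_0):=\CR_\fq\bigl({\det}^y\boxtimes(\pi_0\otimes\nu_P)\bigr).
\]
Here $y$ is chosen so that the infinitesimal character consists of $t+\frac{c-1}2,\dots,t-\frac{c-1}2$, followed by that of $\pi_0$.

Let $Z$ be an irreducible module of the Levi subgroup, twisted by a sufficiently high power of $\det_P$. We recall three standard facts \cite[Chapters 6--8]{Vo}, \cite[Chapters VII, VIII, XI]{KV}.
\begin{itemize}
\item[(C1)] $\CR_\fq(Z)$ is irreducible. Translation by $\det_P$ is an equivalence of categories which takes it to $\CR_\fq(Z\otimes\det_P)$.
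\item[(C2)] The part of $\oH^*(\fu,\CR_\fq(Z))$ of largest weight for the center of $\mathfrak{gl}(P)$ is $Z$, in degree $\dim\fu^-$. We call it the \emph{top part}.
\item[(C3)] $\CR_\fq(Z)$ and $Z$ have the same Langlands data, up to the usual shift. In particular, for $t\gg0$ the parameter of $\CR_P(t,\pi_0)$ is $\phi\oplus\phi_{\pi_0}$, where $L(s,\phi\otimes\eta)$ has no pole with $s>0$.
\end{itemize}
Our normalizations absorb the twist by $\sgn^c$ which usually appears in (C3) for $D=\BR$.

\subsection{Arthur packets}
We use the packets of Arthur, extended to pure inner forms by M\oe glin and Renard. A representation of $\RO(p,q)$ belongs to $\Pi_\psi$ if its restriction to $\mathrm{SO}(p,q)$ meets the packet of $\psi$. For $D=\BR$, these packets agree with those of \cite{ABV} by \cite{AAM,AM}.

\begin{thm}[{\cite{M2,MR1,MR2,MR3,MR4}}]\label{thm:MR}
The members of $\Pi_\psi(G)$ are unitary, and the following hold.
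\begin{enumerate}
\item Write $\psi=\psi_1\oplus\psi_{\rm gp}\oplus\psi_1^*$, where $\psi_{\rm gp}$ is the good parity part. Let $\tau$ be the unitary representation of a general linear group attached to $\psi_1$. Then the representations $\tau\rtimes\rho$ with $\rho\in\Pi_{\psi_{\rm gp}}$ are irreducible and form $\Pi_\psi(G)$.
\item Let $\psi=(\delta_t\boxtimes S_c)\oplus\psi_0$ be of good parity, with $t\geq t'$ for every summand $\delta_{t'}\boxtimes S_{c'}$ of $\psi_0$. Then $\Pi_\psi(G)$ consists of the irreducible summands of the semisimple modules $\CR_P(t,\pi_0)$, where $\dim P=c$ and $\pi_0\in\Pi_{\psi_0}(G_0)$.
\item If $\psi=\bigoplus_i\eta_i\boxtimes S_{b_i}$ is unipotent and all $b_i\leq\alpha$, then \eqref{eq:adams} holds.
\end{enumerate}
\end{thm}

Members of unipotent packets are weakly unipotent \cite[Section 5]{BV}, \cite[Chapter 27]{ABV}. This means that tensoring with a finite-dimensional representation never produces an infinitesimal character of smaller norm.

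\section{Corank-one filtration and reduction step}
In this section, we record what we need from \cite{GX} and remove the summands which are not of good parity.

\subsection{Corank-one filtration}
In the next lemma $\alpha$ may have either sign. The \emph{exponent} of a character $\chi$ of $D^\times$ is the real number $e$ with $|\chi|=|\cdot|_D^e$.

\begin{lemt}\label{lem:corank}
Let $\rho$ be a Casselman--Wallach representation. Then $\Theta^\infty(\chi\rtimes\rho)$ has a finite filtration whose first term is a quotient of $\chi^*\rtimes\Theta^\infty(\rho)$. This term is zero if $V$ is anisotropic. There are no other graded pieces unless
\[
\chi(a)=|a|_D^{(\alpha+1)/2}\,a^i\bar a^j\qquad\text{for some }i,j\in\BZ_{\geq0}.
\]
In that case they are quotients of $F\otimes\Theta^\infty(\rho)$, where $F$ is the space of polynomials of degree $i+j$ on $V$ and $\rho$ is now lifted to $H$ itself.
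\end{lemt}

\begin{proof}
This is the degree zero part of \cite[Lemmas 5.1, 5.2 and 5.4--5.6]{GX}. The first term comes from the open piece, and the others from the Taylor coefficients at the origin. On the latter, $D^\times$ acts by $|a|_D^{(\dim V)/2}a^i\bar a^j$, while the square root of the modular character is $|a|_D^{(d-1)/2}$.
\end{proof}

Note that $\Theta^\infty$ takes injections to surjections.

\subsection{Reduction step}
\begin{prpt}\label{prop:red}
Theorem \ref{Thm:gp} implies Theorem \ref{ThmA} and Corollary \ref{CorB}.
\end{prpt}

\begin{proof}
Write $\pi=\tau\rtimes\rho$ as in Theorem \ref{thm:MR}(1). Since this is irreducible, $\phi_\pi=\phi_\tau\oplus\phi_\rho\oplus\phi_\tau^*$. Hence $\pi$ is saturated if and only if $\rho$ is.

Suppose that $\pi$ is saturated and $\theta(\pi)\neq0$. Embed $\tau$ in a principal series $\chi_1\times\dots\times\chi_k$. The entries of the $\chi_i$ lie outside $s_\alpha+\BZ$. By Lemma \ref{lem:corank}, $\Theta^\infty(\pi)$ is therefore a quotient of $\chi_1^*\times\dots\times\chi_k^*\rtimes\Theta^\infty(\rho)$. Thus $\theta(\rho)\neq0$, and $\theta(\rho)\in\Pi_{\psi_{\rm gp}\oplus S_\alpha}$ by Theorem \ref{Thm:gp}. The induction principle \cite{Pa1,Pa2} gives a non-zero map
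\[
\omega\longrightarrow(\tau\rtimes\rho)\boxtimes(\tau^*\rtimes\theta(\rho)).
\]
The second factor is an irreducible member of $\Pi_{\psi\oplus S_\alpha}(H)$ by Theorem \ref{thm:MR}(1). This proves Theorem \ref{ThmA}.

In Corollary \ref{CorB}(1), the factor $L(s,\psi_{\rm gp})$ is holomorphic at $s_\alpha$, so every member is saturated. In (2), the quotients of $L$-factors are equal to $1$.
\end{proof}

\section{Unipotent parameters}\label{sec:unip}
The goal of this section is Theorem \ref{Thm:gp} for a unipotent parameter $\psi$. Suppose that its largest blocks are $\eta_1\boxtimes S_b,\dots,\eta_k\boxtimes S_b$, with $b=2x+1\geq3$. Let $\psi_-$ be obtained by replacing $S_b$ with $S_{b-2}$ in each of them, and put
\[
\tau:=\eta_1|\cdot|^x\times\dots\times\eta_k|\cdot|^x .
\]
This is an irreducible representation of $\GL_k(\BR)$. Call a representation \emph{small} if the entries of its infinitesimal character have absolute value less than $x$. If $\rho$ is small and irreducible, then $\tau\rtimes\rho$ is a quotient of a standard module. It therefore has a unique irreducible quotient $J(\rho)$, which embeds in $\tau^\vee\rtimes\rho$.

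\begin{lemt}\label{lem:abv}
We have $J(\rho)\in\Pi_\psi$ if and only if $\rho\in\Pi_{\psi_-}$.
\end{lemt}

\begin{proof}
In the language of \cite{ABV}, the Langlands parameters with the infinitesimal character of $\psi$ are conjugacy classes of pairs $(y,F_\bullet)$. Here $y$ is an orthogonal involution of the space of $\psi$, and $F_\bullet$ is a flag of the type defined by the infinitesimal character. A representation lies in $\Pi_\psi$ if and only if the characteristic cycle of its perverse sheaf contains the conormal bundle of the orbit of $\phi_\psi$.

Fix $y$, with centralizer $K_y$, and let $F$ be the first step of the flag. It has dimension $k$ and corresponds to the entry $x$. A parameter contains $\phi_\tau$ exactly when $yF=F$ and $y|_F$ has the eigenvalues $(-1)^x\eta_i(-1)$. This defines a closed subvariety of the flag variety. By Witt's theorem, it has the form $K_y\times_RX_-$, where $R$ is the stabilizer of one such $F$ and $X_-$ is the variety of flags in $F^\perp/F$. The group $R$ acts on $X_-$ through the centralizer of the induced involution, with connected kernel.

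The perverse sheaf of $J(\rho)$ is supported on this subvariety and is induced from that of $\rho$. Likewise, the orbit of $\phi_\psi$ is induced from that of $\phi_{\psi_-}$. Induction and closed embeddings preserve multiplicities in characteristic cycles \cite[Chapter 20]{ABV}, and the lemma follows.
\end{proof}

\begin{lemt}\label{lem:lead}
If $b>\alpha$ and $\theta(J(\rho))\neq0$, then $\theta(\rho)\neq0$ and $\theta(J(\rho))=J(\theta(\rho))$.
\end{lemt}

\begin{proof}
The characters in $\tau^\vee$ have negative exponent. By Lemma \ref{lem:corank}, $\pi':=\theta(J(\rho))$ is a quotient of $\tau\rtimes\Theta^\infty(\rho)$. Since $b>\alpha$, the representation $\Theta^\infty(\rho)$ is small.

Realize $\pi'^\vee$ in $\tau^\vee\rtimes\Theta^\infty(\rho)^\vee$. The values $h(1)$, for $h\in\pi'^\vee$, span $\tau^\vee\boxtimes M^\vee$ for a non-zero quotient $M$ of $\Theta^\infty(\rho)$. Then $\pi'$ is a quotient of $\tau\rtimes M$. As $M$ is small, the intertwining integral $A$ from $\tau\rtimes M$ to the opposite induced representation converges absolutely. Langlands' limit formula \cite[5.3.4]{Wa} then expresses $\langle Af(1),h(1)\rangle$ as the leading term of $\langle af,h\rangle$, as $a$ tends to infinity in the center of $\GL_k(\BR)$. Hence $A$ vanishes on the kernel of $\tau\rtimes M\to\pi'$, and its image has length at most one.

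On the other hand, $A$ is natural in $M$ and is non-zero for each composition factor of $M$. So the length of its image is at least that of $M$. Therefore $M$ is irreducible, and $M=\theta(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:gp}: unipotent case]
Suppose first that all blocks have size at most $\alpha$. Then all entries of the infinitesimal character have absolute value less than $s_\alpha$. Neither $L$-factor has a pole at $s_\alpha$, and Theorem \ref{thm:MR}(3) applies.

Now let $b>\alpha$, so that $x\geq s_\alpha$. Let $\phi$ be any parameter with the infinitesimal character of $\psi$. Since $x$ is the largest entry, the order of the pole of $L(s,\phi\otimes\eta)$ at $x$ is the multiplicity of $\eta|\cdot|^{-x}$ in $\phi$. As $\pi$ is saturated, $\phi_\pi$ contains $\phi_\tau\oplus\phi_\tau^\vee$. Thus $\pi=J(\rho)$ with $\rho$ small, and $\rho\in\Pi_{\psi_-}$ by Lemma \ref{lem:abv}.

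We have $\phi_\psi=\phi_\tau\oplus\phi_{\psi_-}\oplus\phi_\tau^\vee$, so $o_\sigma(\pi,\psi)=o_\sigma(\rho,\psi_-)$ for all $\sigma$. By induction on $b$, the theorem holds for $\rho$. It follows for $\pi$ from Lemma \ref{lem:lead} and from Lemma \ref{lem:abv} applied to $\psi\oplus S_\alpha$.
\end{proof}

\section{Zeta integrals and translation}\label{sec:zeta}
In this section, we compare theta lifts along the translation from $t+1$ to $t$. The outcome is Proposition \ref{prop:trans}.

\subsection{Doubling zeta integrals}
Let $G^\square\supseteq G\times G$ be the isometry group of $W\oplus(-W)$. Let $I(s,\eta)$ be the degenerate principal series induced from the stabilizer of the diagonal, twisted as in Subsection \ref{sub:par}. For a Harish-Chandra module $M$ of $G$ and a holomorphic section $f$, put
\[
Z(s,f;v,v^*)=\int_Gf_s(g,1)\langle gv,v^*\rangle\,dg,\qquad v\in M,\ v^*\in M^\vee.
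\]
This converges for $\operatorname{Re}s\gg0$ and continues meromorphically. Take $M=\pi^\vee$ with $\pi$ irreducible. By \cite{LR} and \cite[Theorem 5.2]{Ya}, the largest order of a pole of these integrals at a point $s\geq0$ is the order of the pole of $L(s+\frac12,\pi\otimes\eta)$.

For $\eta=1$, the Laurent coefficient of this order at $s=\alpha/2$ is a non-zero $G\times G$-map
\[
Z_\pi^*:I(\alpha/2,1)\longrightarrow\pi\boxtimes\pi^\vee.
\]
There is also an $H$-invariant map $\omega\otimes\omega^\vee\to I(\alpha/2,1)$, given by Siegel--Weil sections. Denote its image by $R(V)$.

The first assertion of the next lemma was conjectured in \cite[Section 11]{GQT}, and proved there for orthogonal $G$. We need it in all cases, so we include a proof.

\begin{lemt}\label{lem:nonvan}
If $\theta(\pi)\neq0$, then $Z_\pi^*$ is non-zero on $R(V)$. The resulting pairing $B_\pi$ between $\omega\otimes\pi^\vee$ and $\omega^\vee\otimes\pi$ factors through $\theta(\pi)$ in the first variable.
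\end{lemt}

\begin{proof}
The pairing gives a map from $\Theta(\pi)$ to the dual of the full lift of $\pi^\vee$ with respect to $\omega^\vee$. If the map is non-zero, its image has both head and socle $\theta(\pi)$, so it is irreducible by \cite{GW}. It remains to prove the first assertion. For orthogonal $G$ this is in \cite{GQT}, except in the stable range, where $R(V)$ is the whole induced representation.

Let $G$ be symplectic or unitary, and put $e=2$ or $e=1$ accordingly. Write $N=\dim W$, and let $V$ have signature $(p,q)$. We pass to double covers. Let $\omega_1$ be the Fock module for signature $(1,0)$, with vacuum character $\xi$. Then $\omega=\omega_1^{\otimes p}\otimes\bar\omega_1^{\otimes q}$. The $K$-types of $\omega_1^{\otimes k}$ have the form $\xi^k\otimes\mu$ with $\mu$ polynomial, and $\xi^2$ is the determinant. By \cite{KaV},
\begin{equation}\label{eq:KV}
\text{for $k<N$, no harmonic $K$-type of $\omega_1^{\otimes k}$ is $\xi^{k+2e}\otimes\mu$ with $\mu$ polynomial.}
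\end{equation}

Write $\g^\square=\fp^-\oplus\fk^\square\oplus\fp^+$, and let $\xi_\square$ be the analogue of $\xi$. The spaces $\fp^\pm$ consist of $N\times N$ matrices, symmetric if $e=2$. Let $\CP_j^\pm\subseteq S(\fp^\pm)$ be the span of the $j\times j$ minors. By \cite{KR,LZ}, the module $I(\alpha/2,1)$ has multiplicity-free $K^\square$-types. It is the sum of the $R(p',q')$ with $p'+q'=p+q$ and $p'\equiv p\pmod e$. Moreover, $R(p',q')$ is generated by the type $\xi_\square^{p'-q'}$, and contains $\xi_\square^{p'-q'}\otimes\CP_j^+$ for $j\leq\min(p',N)$.

Suppose that $Z_\pi^*$ vanishes on $R(p,q)$. By symmetry, we may assume that for some $p_1\geq p$ it vanishes on $R(p_1,q_1)$ but not on $R(p',q')$, where $(p',q')=(p_1+e,q_1-e)$. Let $\Phi$ be the generator of the latter. We have
\[
\xi_\square^{p'-q'}\otimes\CP^-_{N-j}\cong\xi_\square^{p_1-q_1}\otimes\CP_j^+.
\]
Taking $j=N$ shows that $p_1<N$. Taking $j=p_1$ shows that $\CP^-_{k+1}\Phi\subseteq R(p_1,q_1)$, where $k=N-p_1-1$. So $Z_\pi^*$ induces a non-zero $G\times G$-map on
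\[
\bigl(U(\g^\square)\otimes_{U(\fk^\square)}\BC\Phi\bigr)\big/U(\g^\square)\CP^-_{k+1}\Phi\;\cong\;M_m\otimes L_k,\qquad m=p'-q'+k.
\]
Here $M_m=U(\g^\square)\otimes_{U(\fk^\square+\fp^-)}\xi_\square^m$, and $L_k$ is the space of invariants of $\RO(k)$ or $\RU(k)$ in $(\bar\omega_1\boxtimes\omega_1)^{\otimes k}$. The isomorphism is the tensor identity, because $L_k=\xi_\square^{-k}\otimes S(\fp^-)/(\CP^-_{k+1})$ by classical invariant theory.

Restrict to the second copy of $G$. We obtain a surjection $M_m\otimes\omega_1^{\otimes k}\to\pi^\vee$, and the $K$-types of $M_m$ are dual to types $\xi^m\otimes\mu$ with $\mu$ polynomial. Together with $\omega\to\pi$, this gives a non-zero invariant pairing between $\omega_1^{\otimes(p+k)}$ and $M_m\otimes\bar\omega_1^{\otimes q}$. The harmonics generate $\omega_1^{\otimes(p+k)}$, so some harmonic type is $\xi^{m+q}\otimes\mu$ with $\mu$ polynomial. But $p+k<N$ and $m+q=p+k+2(p'-p)$, with $p'-p\geq e$. This contradicts \eqref{eq:KV}.
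\end{proof}

\subsection{A difference equation}
For $A\in\operatorname{End}(\bW)$, let $A'$ be its adjoint if $D=\BR$, and put $A'=0$ if $D=\BC$. Set
\[
A^\natural=A-A'\in\g,\qquad\iota(A)=\begin{pmatrix}0&A\\A'&0\end{pmatrix}\in\g^\square.
\]
Normalize the Casimir element so that it acts by $\|\lambda\|^2-\|\rho_\g\|^2$ at the infinitesimal character $\lambda$, in the standard coordinates. On $M\otimes\bW$ we have the equivariant operator
\[
Y=\tfrac12(\Cas_{M\otimes\bW}-\Cas_M\otimes1).
\]

\begin{lemt}\label{lem:diff}
For $w\in\bW$ and $w^*\in\bW^*$,
\[
Z(s,\iota(w\otimes w^*)f;v,v^*)=Z\bigl(s,f;(s-Y)(v\otimes w),v^*\otimes w^*\bigr).
\]
\end{lemt}

\begin{proof}
The element $\iota(A)-(A^\natural,0)$ preserves the diagonal. The differential of the unnormalized inducing character takes the value $(s+\frac d2)\operatorname{tr}A$ on it. Since $\operatorname{Ad}(g,1)\iota(A)=\iota(gA)$, we obtain
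\[
(\iota(A)f_s)(g,1)=\sum_{k,l}(gA)_{kl}\,L(e_{kl}^\natural)f_s(g,1)+\Bigl(s+\frac d2\Bigr)\operatorname{tr}(gA)f_s(g,1).
\]
Here the $e_{kl}$ are matrix units, and $L(X)$ is differentiation along $u\mapsto\exp(uX)g$. Take $A=w\otimes w^*$, multiply by $\langle gv,v^*\rangle$, and integrate by parts for $\operatorname{Re}s\gg0$. This gives the stated formula, with $s-Y$ replaced by
\[
s+\frac d2-\sum_{k,l}e_{kl}^\natural\otimes e_{lk}-\sum_{k,l}1\otimes e_{lk}e_{kl}^\natural .
\]
The second sum is $\Cas_\bW=d$, and the first is $Y-\frac d2$.
\end{proof}

\subsection{Translation}\label{sub:trans}
Let $\psi_t=(\delta_t\boxtimes S_c)\oplus\psi_0$ be of good parity. Assume that $t\geq0$, and that $t\geq t'$ for every summand $\delta_{t'}\boxtimes S_{c'}$ of $\psi_0$. Let $\pi_0\in\Pi_{\psi_0}(G_0)$. The $\fq$-map $\wedge^c\bW^*\to\wedge^cP^*$ induces
\begin{equation}\label{eq:tr}
\CR_P(t+1,\pi_0)\otimes\wedge^c\bW^*\longrightarrow\CR_P(t,\pi_0).
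\end{equation}
The next lemma is a one-step form of the translation theorems of \cite{KV,MR2}.

\begin{lemt}\label{lem:norm}
The map \eqref{eq:tr} identifies its target with the primary component of the source having the infinitesimal character of $\psi_t$.
\end{lemt}

\begin{proof}
Let $\rho_c$ be the half-sum of positive roots of $\mathfrak{gl}_c$. For a dominant weight $\mu$ and a real scalar $u$,
\begin{equation}\label{eq:norm}
\|u+\rho_c+\mu\|^2\geq\|u+\rho_c\|^2+2u\sum_i\mu_i+\|\mu\|^2.
\end{equation}
We claim that tensoring $\pi_0$ with $(\bW_0^*)^{\otimes k}$ lowers the squared norm of the infinitesimal character by at most $2tk$. For a unipotent or zero parameter, this follows from weak unipotence. Otherwise, apply Theorem \ref{thm:MR}(2) to a summand $\delta_{t'}\boxtimes S_{c'}$ of $\psi_0$, and filter the tensor power under the corresponding parabolic subalgebra. If $k'$ of the tensor factors belong to $\mathfrak{gl}_{c'}$, they contribute a dominant weight $\mu$ with $|\sum\mu_i|\leq k'$. We have $t'\sum\mu_i\geq-tk'$, because $t'<0$ occurs only for $D=\BC$, where $\sum\mu_i\leq0$. The claim follows from \eqref{eq:norm} by induction.

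The graded pieces of $\wedge^c\bW^*$ under $\fq$ are $\wedge^iP^*\otimes\wedge^k\bW_0^*\otimes\wedge^lP$, with $i+k+l=c$, and with $l=0$ if $D=\BC$. Such a piece produces first entries $t+\rho_c+\mu$, with $\mu$ dominant and $\sum_j\mu_j=k+2l$. The squared norm therefore exceeds that for $\psi_t$ by at least $2t(k+2l)+\|\mu\|^2-2tk$. This is positive unless $k=l=0$. The lemma follows from the long exact sequence of cohomological induction.
\end{proof}

Let $\pi$ be an irreducible summand of $\CR_P(t,\pi_0)$. Choose an irreducible summand $\pi_+$ of $\CR_P(t+1,\pi_0)$ such that \eqref{eq:tr} gives a surjection $\pi_+\otimes\wedge^c\bW^*\to\pi$. Put $E=\wedge^c\bW\otimes\wedge^c\bV$, regarded as a space of alternating tensors. Composition of $c$ Heisenberg operators defines an equivariant map
\[
\mathsf m:E\otimes\omega\longrightarrow\omega .
\]

\begin{prpt}\label{prop:trans}
\begin{enumerate}
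\item For $\sigma=(x,\eta)$ with $x\geq\frac12$, we have $o_\sigma(\pi_+,\psi_{t+1})\leq o_\sigma(\pi,\psi_t)$.
\item Assume that $o(\pi_+,\psi_{t+1})=o(\pi,\psi_t)$ and $\theta(\pi)\neq0$. Then $\theta(\pi_+)\neq0$, and the following composite, whose first arrow is induced by $\mathsf m$, is non-zero:
\begin{equation}\label{eq:X}
\omega\longrightarrow(\pi_+\boxtimes\theta(\pi_+))\otimes E^*\longrightarrow\pi\boxtimes(\theta(\pi_+)\otimes\wedge^c\bV^*).
\end{equation}
In particular, $\theta(\pi)$ is a subquotient of $\theta(\pi_+)\otimes\wedge^c\bV^*$.
\end{enumerate}
\end{prpt}

\begin{proof}
Dualizing gives an embedding $j:\pi^\vee\to\pi_+^\vee\otimes\bW^{\otimes c}$ into the alternating tensors. If $D=\BR$, these tensors are also traceless, because $P$ is isotropic.

Write $\CR_P(t+1,\pi_0)=\CR_\fq(Z)$. The map from $\CR_\fq(Z)\otimes(\bW^*)^{\otimes c}$ to $\pi$ factors through $\CR_\fq(Z\otimes\wedge^iP^*)\otimes(\bW^*)^{\otimes(c-i)}$ for each $i$. Passing from $i-1$ to $i$ changes one entry of the infinitesimal character from $x_i+1$ to $x_i:=t-\frac{c+1}2+i$. Hence the operator $Y$ attached to the $i$-th copy of $\bW$ acts on the image of $j$ by $-x_i-\frac12$.

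Let $j(v)=\sum v_+\otimes w_1\otimes\dots\otimes w_c$, and let $v^*\in\pi$ be the image of $v_+^*\otimes w_1^*\otimes\dots\otimes w_c^*$. Such vectors $v^*$ span $\pi$. Applying Lemma \ref{lem:diff} $c$ times, we get
\begin{equation}\label{eq:key}
\prod_{i=1}^c\Bigl(s+\frac12+x_i\Bigr)Z(s,f;v,v^*)=\sum Z\bigl(s,\iota(w_1\otimes w_1^*)\cdots\iota(w_c\otimes w_c^*)f;v_+,v_+^*\bigr).
\end{equation}
By \eqref{eq:Lblock}, the product on the left is a non-zero constant times
\[
L(s+\tfrac12,\psi_{t+1}\otimes\eta)/L(s+\tfrac12,\psi_t\otimes\eta).
\]
Comparing the orders of the poles proves (1).

Under the assumption of (2), the leading terms of \eqref{eq:key} at $s=\alpha/2$ are a non-zero multiple of $Z_\pi^*$ on the left and $Z_{\pi_+}^*$ on the right. Up to a constant, $\iota(w\otimes w^*)$ acts on $\omega\otimes\omega^\vee$ by
\[
\sum_a(w\otimes u_a)\otimes(w^*\otimes u_a^*),
\]
where $(u_a)$ and $(u_a^*)$ are dual bases of $\bV$ and $\bV^*$. By Lemma \ref{lem:nonvan}, $B_\pi\neq0$. Hence some vector
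\[
\sum(w_1\otimes u_{a_1})\cdots(w_c\otimes u_{a_c})\varphi\otimes v_+,\qquad\varphi\in\omega,
\]
lies outside the kernel of $B_{\pi_+}$. Thus $\theta(\pi_+)\neq0$, and by the same lemma this vector has non-zero image in $\theta(\pi_+)$.

The commutators of the Heisenberg operators in this sum vanish if $D=\BC$, and contribute zero if $D=\BR$ since $j(v)$ is traceless. So the sum is alternating in $a_1,\dots,a_c$, and \eqref{eq:X} is non-zero. It gives a non-zero map $\Theta(\pi)\to\theta(\pi_+)\otimes\wedge^c\bV^*$, whose image has $\theta(\pi)$ as a quotient.
\end{proof}

\section{Cohomological induction and theta lifting}\label{sec:coh}
In this section, we prove the following proposition. We then finish the proof of Theorem \ref{Thm:gp}.

\begin{prpt}\label{prop:coh}
Let $\pi_0\in\Pi_{\psi_0}(G_0)$ and $t\gg0$. If $\theta(\CR_P(t,\pi_0))\neq0$, then there is a subspace $P'\subseteq\bV$ of dimension $c$, as in Subsection \ref{sub:coh}, such that $\pi_0$ has a non-zero lift to $H_0=H(V_0)$ and
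\[
\theta(\CR_P(t,\pi_0))=\CR_{P'}(t,\theta(\pi_0)).
\]
\end{prpt}

\subsection{The localized Fock model}
Fix $P$ and $P'$, with bases $(p_i)$ and $(p_j')$ and nilradicals $\fu$ and $\fu'$. Put $\n=\fu\oplus\fu'$ and $r=\dim\n^-$. The operators $z_{ij}=p_i\otimes p_j'$ commute with each other and with $\n$. Let $\Delta=\det(z_{ij})$, and let $\omega_\Delta$ be the localization of $\omega$ at $\Delta$. Write $\BW_0$ and $\omega_0$ for the symplectic space and the Fock module of $(G_0,H_0)$. The next lemma plays the role of the open piece in Kudla's filtration; compare \cite[Lemma 5.1]{GX}.

\begin{lemt}\label{lem:local}
If $\omega_\Delta\neq0$, then
\[
\oH^r(\n,\omega_\Delta)\cong\CN\otimes(\omega_0\otimes\nu_P\nu_{P'}).
\]
Here $G_0\times H_0$ acts on the second factor, and $\mathfrak{gl}(P)\oplus\mathfrak{gl}(P')$ acts on $\CN$. Moreover, $\mathfrak{sl}(P')\CN\subseteq\mathfrak{sl}(P)\CN$.
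\end{lemt}

\begin{proof}
\emph{Coordinates.} The subspace $\BI=(P\otimes\bV)\oplus(\bW_0\otimes P')$ of $\BW$ is isotropic and stable under $\n$ and $\vartheta$. We have $\BW=\BI\oplus\BW_0\oplus\bar\BI$. Let $\CX\subseteq\BI^*$ be the open set where $\Delta\neq0$.

For a smooth affine variety $X$ with an involution, let $\CB(X)$ be the module of algebraic distributions supported on the fixed locus, that is, the local cohomology of $\CO(X)$ along it. Since $\BI$ is spanned by creation and annihilation operators,
\[
\omega_\Delta=\CB(\CX)\otimes\omega_0
\]
as a module over $\CO(\CX)$ and the Weyl algebra of $\BW_0$.

Let $\fz\subseteq\fu$ be the kernel of the action of $\fu$ on $\BI$, and let $N_1$ be the unipotent group with Lie algebra $\n_1=\n/\fz$. There is a $\vartheta$-equivariant isomorphism
\begin{equation}\label{eq:cell}
\CX\cong N_1\times\GL_c\times\fz^*,
\end{equation}
whose second coordinate is $z=(z_{ij})$. For $D=\BC$, we have $\fz=0$, and \eqref{eq:cell} is given by row and column operations. For $D=\BR$, an element of $(P\otimes\bV)^*$ is a map $P\to\bV$. When $z$ is invertible, $\exp\fu'$ acts freely on these maps, and the orbits are classified by $z$ and the Gram matrix. The algebra $\fz$ acts on $\omega$ by multiplication by the entries of this Gram matrix. Finally, $\fu/\fz$ acts simply transitively on $(\bW_0\otimes P')^*$ by translations. In both cases we take the slice $\{1\}\times\GL_c\times\fz^*$ inside the locus where $P\otimes\bV_0$ and $\bW_0\otimes P'$ vanish. It is fixed pointwise by $G_0\times H_0$.

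For $w=w_0\otimes v_0\in\bW_0\otimes\bV_0$, form the Schur complement
\[
\tilde w=w_0\otimes v_0-\sum_{i,j}(w_0\otimes p_j')(z^{-1})_{ji}(p_i\otimes v_0).
\]
If $D=\BC$, put also $\tilde w=w$ for $w\in\bW_0^*\otimes\bV_0^*$. These operators commute with $\n$. The difference $\tilde w-w$ is a function on $\CX$ which vanishes on the slice. So the $\tilde w$ generate a copy $\mathcal A$ of the Weyl algebra of $\BW_0$, which acts on the cohomology.

\emph{Cohomology.} By \eqref{eq:cell}, $\CB(\CX)=\CB(N_1)\otimes\CB(\GL_c)\otimes\CB(\fz^*)$. The elements of $\fz^-$ act by functions which are even under $\vartheta$, and those of $\fz^+$ by odd functions. The Koszul complex shows that $\oH^*(\fz,\omega_\Delta)$ is concentrated in degree $\dim\fz^-$, where it equals
\[
\CB(N_1)\otimes\CB(\GL_c)\otimes\omega_0\otimes(\det\fz^-)^{-1}.
\]
The actions of $\CO(N_1)$ and $\n_1$ make this a $\CD(N_1)$-module supported on $N_1^\vartheta$. The algebra $\n_1^+$ acts locally nilpotently on it, since $\n^+$ does so on $\omega$. By Kashiwara's lemma, the module is the direct image of an equivariant, hence constant, $\CD$-module on the affine space $N_1^\vartheta$. Its $\n_1$-cohomology is its de Rham cohomology. This is the fiber at $1$, in degree $\dim\n_1^-$. Therefore
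\[
\oH^r(\n,\omega_\Delta)\cong\CN\otimes\omega_0\otimes(\det\n^-)^{-1},\qquad\CN=\CB(\GL_c),
\]
with $\mathcal A$ acting on $\omega_0$.

\emph{The action of the Levi subgroups.} The algebra $\mathfrak{gl}(P)$ and the functions of $z$ commute with $\mathcal A$ and make $\CN$ a $\CD(\GL_c)$-module. It corresponds to a connection of rank one on the connected variety $\GL_c^\vartheta\cong\GL_a\times\GL_b$, so it is irreducible. By Schur's lemma, any operator commuting with $\CD(\GL_c)\otimes\mathcal A$ is a scalar. Hence $\g_0\oplus\mathfrak h_0$ acts through $\mathcal A$, and $\mathfrak{gl}(P')$ through invariant vector fields on $\GL_c$, in both cases up to a character. The vector fields coming from $\mathfrak{sl}(P')$ lie in $\mathfrak{sl}(P)\cdot\CO(\GL_c)$, which proves the last assertion.

It remains to identify the character of $G_0$; the case of $H_0$ is the same. On $K_0$, it is $(\det\fu^-)^{-1}$ times the ratio of the vacuum characters of $\omega$ and $\omega_0$. For an orthogonal group this is $\nu_P$ by definition, and a symplectic group has no non-trivial character. For a unitary group, $\omega_\Delta\neq0$ forces $\vartheta$ to have the same signature $(a,b)$ on $P$ and $P'$. Writing $\det_\pm$ for the two determinants of $K_0$, we get
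\[
{\det}_+^{\,b}\,{\det}_-^{\,a}\cdot({\det}_+/{\det}_-)^{(a-b)/2}={\det}^{c/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:coh}}
Put $\pi_t=\CR_P(t,\pi_0)$ and $\pi_t'=\theta(\pi_t)$. Suppose that $\pi'_{t_0}\neq0$, where $t_0$ is large. By (C3), $o(\pi_t,\psi_t)$ is constant for $t\geq t_0$. So Proposition \ref{prop:trans} shows that $\pi_t'\neq0$ for all $t\in t_0+\BZ_{\geq0}$, and that $\pi_t'$ is the translate of $\pi'_{t+1}$.

\begin{lemt}\label{lem:shape}
There are a subspace $P'$ and an irreducible module $\tau'\boxtimes\pi_0'$ of its Levi subgroup such that $\pi_t'=\CR_{\fq'}(\tau'\det^{t-t_0}\boxtimes\,\pi_0'\nu_{P'})$ for all $t\geq t_0$.
\end{lemt}

\begin{proof}
In this proof, $O(1)$ denotes a bound depending only on $\psi_0$, $c$ and $\alpha$. The infinitesimal character of $\pi_t'$ has $c$ entries of size $t+O(1)$, and the others are bounded. On the Cartan subalgebra of the Langlands data of $\pi_t'$, the large entries define a maximal parabolic subalgebra $\fq'$. If $\fq'$ is $\vartheta$-stable, the lemma follows from (C3) and (C1).

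Suppose that it is not. Then the Langlands data have a real exponent of size at least $t/2-O(1)$. Realize $\pi_t'$ as a Langlands subrepresentation. If the first inducing factor is a discrete series of $\GL_2(\BR)$, embed it in a principal series. We obtain
\[
\pi_t'\hookrightarrow\chi_2\rtimes\rho\qquad\text{or}\qquad\pi_t'\hookrightarrow\chi_1\times\chi_2\rtimes\rho,
\]
where the exponent of $\chi_1$ is at most $O(1)$, and that of $\chi_2$ is at most $-t/2+O(1)$.

Apply Lemma \ref{lem:corank} to the lift from $H$ to $G$. Only the first term of the filtration occurs for $\chi_2$. For $\chi_1$, the other terms involve polynomials $F$ of bounded degree. So $\pi_t$ is a quotient of $\chi_1^*\times\chi_2^*\rtimes M$ or of $F\otimes(\chi_2^*\rtimes M)$, for some $M$. In either case, $\pi_t^\vee$ embeds in a representation induced from a maximal parabolic subgroup, with central exponent at most $-t/2+O(1)$. For large $t$ this is impossible, since $\pi_t$ is unitary and has bounded matrix coefficients.
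\end{proof}

Put $\Pi_t=\pi_t\boxtimes\pi_t'$, and let $T_t:\omega\to\Pi_t$ be the quotient map. By (C2), the top part $Z_t$ of $\oH^*(\n,\Pi_t)$ lies in degree $r$ and is the product of the two inducing modules. Consider
\[
\lambda_t:\oH^r(\n,\omega)\longrightarrow\oH^r(\n,\Pi_t)\longrightarrow Z_t.
\]

\begin{lemt}\label{lem:compat}
The map $\lambda_t$ is non-zero for $t\gg t_0$. For $t\geq t_0$, there is an isomorphism $Z_t\otimes\BC\Delta\cong Z_{t+1}$ under which $\lambda_t=\lambda_{t+1}\circ\Delta$.
\end{lemt}

\begin{proof}
Fix a type of $Z_{t_0}$ under the maximal compact subgroup of the Levi subgroup, and let $\mu$ be its twist by $\Delta^{t-t_0}$. Let $M$ be $\omega$ or $\Pi_t$. For $t\gg t_0$, Kostant's theorem shows that $\mu$ does not occur in $\oH^q(\n^+,M)\otimes\wedge^p(\n^-)^*$ for $q>0$. By the Hochschild--Serre spectral sequence for $\n^+\subseteq\n$, the map
\[
M^{\n^+}\otimes(\det\n^-)^{-1}\longrightarrow\oH^r(\n,M)
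\]
is onto the $\mu$-isotypic part. Since $\omega^{\n^+}\to\Pi_t^{\n^+}$ is surjective, $\lambda_t\neq0$.

The line $\wedge^cP\otimes\wedge^cP'\subseteq E$ acts on $\omega$ by $\Delta$. The map $T_{t+1}\circ\mathsf m$ factors as
\[
E\otimes\omega\longrightarrow E\otimes(E^*\otimes\Pi_{t+1})\longrightarrow\Pi_{t+1}.
\]
Decompose $E^*\otimes\Pi_{t+1}$ by infinitesimal character. By the Casselman--Osborne theorem, only the summand $\Pi_t$ contributes to $\lambda_{t+1}\circ\Delta$. The corresponding map $\omega\to\Pi_t$ is non-zero by Proposition \ref{prop:trans}(2), so it is a non-zero multiple of $T_t$.

Finally, $E\otimes\Pi_t\to\Pi_{t+1}$ is the projection onto a direct summand. The top part of $\oH^r(\n,E\otimes\Pi_t)$ is $Z_t\otimes\BC\Delta$, because the other graded pieces of $E$ have smaller central weight. It therefore maps isomorphically onto $Z_{t+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coh}]
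The direct limit of $\oH^r(\n,\omega)$ under $\Delta$ is $\oH^r(\n,\omega_\Delta)$. Lemma \ref{lem:compat} thus gives a non-zero equivariant map
\[
\oH^r(\n,\omega_\Delta)\longrightarrow Z_{t_0}=({\det}^y\boxtimes\pi_0\nu_P)\boxtimes(\tau'\boxtimes\pi_0'\nu_{P'}).
\]
By Lemma \ref{lem:local}, we obtain a non-zero map $\omega_0\to\pi_0\boxtimes\pi_0'$, so $\pi_0'=\theta(\pi_0)$. Since $\mathfrak{sl}(P)$ acts by zero on $Z_{t_0}$, the same lemma shows that $\mathfrak{sl}(P')$ does too. Hence $\tau'$ is a character, and it is determined by the infinitesimal character of $\pi'_{t_0}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:gp}: general case}
\begin{proof}
We use induction on the number of summands $\delta_t\boxtimes S_c$ of $\psi$, with $\alpha$ fixed. Suppose that there are none. If $D=\BR$, Section \ref{sec:unip} applies. If $D=\BC$, then $W=0$, and the lift is the trivial representation, which lies in $\Pi_{S_\alpha}(H)$.

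Otherwise, write $\psi=(\delta_{t_1}\boxtimes S_c)\oplus\psi_0$ with $t_1$ maximal. If $D=\BC$, we may replace $\omega$, $\pi$ and $\psi$ by their duals, which does not change the $L$-factors. So we may assume that $t_1\geq0$. We prove the theorem for $\psi_t$, for all $t\in t_1+\BZ_{\geq0}$, by downward induction on $t$.

Let $t\gg0$. A member of $\Pi_{\psi_t}(G)$ has the form $\pi=\CR_P(t,\pi_0)$, and $o_\sigma(\pi,\psi_t)=o_\sigma(\pi_0,\psi_0)$ by (C3). If $\pi$ is saturated, so is $\pi_0$. The theorem holds for $\pi_0$, and it follows for $\pi$ from Proposition \ref{prop:coh} and Theorem \ref{thm:MR}(2).

Now assume the theorem for $\psi_{t+1}$, and let $\pi\in\Pi_{\psi_t}(G)$ be saturated. Choose $\pi_+\in\Pi_{\psi_{t+1}}(G)$ as in Subsection \ref{sub:trans}. By Proposition \ref{prop:trans}(1), $\pi_+$ is saturated. Hence
\[
0=o(\pi_+,\psi_{t+1})\leq o(\pi,\psi_t)\leq0,
\]
which proves the first assertion.

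If $\theta(\pi)\neq0$, Proposition \ref{prop:trans}(2) shows that $\theta(\pi)$ is a subquotient of $\theta(\pi_+)\otimes\wedge^c\bV^*$. By the induction hypothesis and Theorem \ref{thm:MR}(2), $\theta(\pi_+)$ is a summand of some $\CR_{P'}(t+1,\pi_0')$ with $\pi_0'\in\Pi_{\psi_0\oplus S_\alpha}$. The infinitesimal character of $\theta(\pi)$ is that of $\psi_t\oplus S_\alpha$. Lemma \ref{lem:norm}, applied to $H$, now shows that $\theta(\pi)$ is a summand of $\CR_{P'}(t,\pi_0')$. Thus it belongs to $\Pi_{\psi_t\oplus S_\alpha}(H)$.
\end{proof}

We end by showing that the range in Corollary \ref{CorB}(1) cannot be enlarged for unitary groups.

\begin{exat}\label{ex:sharp}
Let $\psi=\delta_t\boxtimes S_c$ be of good parity, with $c-2|t|>\alpha$. Take $G=\RU(c)$ and $\pi=\det^t\in\Pi_\psi(G)$. Let $H=\RU(p,q)$, where $p+q=c+\alpha$ and $p-q=2t$. Then $\alpha<p,q<c$.

Since $\pi$ is the vacuum character, $\theta(\pi)$ is the space of $\RU(c)$-invariant polynomials in the Fock model. This is a polynomial ring in $pq$ variables, so $\theta(\pi)$ has Gelfand--Kirillov dimension $pq$. The members of $\Pi_{\psi\oplus S_\alpha}(H)$ are cohomologically induced from characters of Levi subgroups of type $(c,\alpha)$, so their Gelfand--Kirillov dimension is at most $c\alpha$. As $pq-c\alpha=(c-p)(p-\alpha)>0$, the implication \eqref{eq:adams} fails. Here $L(s,\psi)$ has a pole at $s_\alpha$, while $L(s,\pi)$ does not.
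\end{exat}

\end{document}
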